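\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\varOmega}
\newcommand{\bOm}{\overline{\varOmega}}
\newcommand{\e}{\mathrm e}
\newcommand{\cL}{\mathcal L}
\newcommand{\ab}{^{\alpha\beta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\title{The exit problem for Isaacs equations with small diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isaacs equation, exit problem, metastability, large deviations, viscosity solutions}
\subjclass[2020]{Primary 35B25; Secondary 35J60, 49L25, 60F10, 91A15}

\begin{document}

\begin{abstract}
We prove that the Freidlin--Wentzell exponents of the exit time and the exit position exist for uniformly elliptic Isaacs equations with small diffusion, provided the drifts have finitely many recurrent classes. No convexity, hyperbolicity or genericity is assumed. The limit is characterized by a finite chain of two-phase Hamilton--Jacobi problems. For Bellman equations with a single class we compute it explicitly, and find that the classical formula in terms of quasi-potentials has to be modified.
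\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the exponential rate, as $\ep\to0$, of the solution $u^\ep$ of
\begin{equation}\label{eq:main}
\delta_\ep u^\ep-L_\ep u^\ep=\e^{-k/\ep}\ \text{ in }\Om,\qquad u^\ep=\e^{-h/\ep}\ \text{ on }\partial\Om,
\end{equation}
where $L_\ep$ is the Isaacs operator
\[
L_\ep w(x):=\inf_\alpha\sup_\beta\big\{\ep\tr[a\ab(x)D^2w(x)]+b\ab(x)\cdot Dw(x)\big\}.
\]
When $L_\ep$ is linear and the drift has finitely many recurrent classes, such rates are computed in the theory of Wentzell and Freidlin \cite{VF70}, \cite[Chap.~6]{FW}. We show that, under the same kind of hypothesis, $-\ep\log u^\ep$ converges for every Isaacs operator, and we identify the limit.

Problem \eqref{eq:main} is the dynamic programming equation of a zero-sum game. The players choose $\alpha$ and $\beta$ in
\[
dX_t=b\ab(X_t)\,dt+\sqrt{2\ep\, a\ab(X_t)}\,dW_t,
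\]
and, if $\tau_\Om$ is the exit time from $\Om$, the first pays the second
\[
\mathbb E_x\Big[\int_0^{\tau_\Om}\e^{-\delta_\ep t-k(X_t)/\ep}\,dt+\e^{-\delta_\ep\tau_\Om-h(X_{\tau_\Om})/\ep}\Big].
\]
For $\delta_\ep=0$, the choice $k=0$, $h=\infty$ gives the mean exit time, and $k=\infty$ gives the Laplace functionals of the exit position. The choice $\delta_\ep=\e^{-\lambda/\ep}$ stops the game at an independent time of mean $\e^{\lambda/\ep}$, and so detects the metastable states on that scale. This interpretation is not used in the proofs.

The following assumptions are in force in the whole paper.
\begin{itemize}
\item[(A1)] (Coefficients) The symmetric matrices $a\ab$ and the vectors $b\ab$ are bounded and Lipschitz continuous in $\R^n$, uniformly in $\alpha,\beta$. There are $\theta,\Lambda>0$ such that $a\ab\ge\theta\,\mathrm{Id}$ and $|b\ab|\le\Lambda$.
\item[(A2)] (Domain) $\Om\subset\R^n$ is a bounded domain of class $C^2$.
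\item[(A3)] (Data) $k\in C(\bOm)$ or $k\equiv\infty$, and $h\in C(\partial\Om)$ or $h\equiv\infty$, but not both are infinite. Moreover $\delta_\ep\in[0,1]$ and $-\ep\log\delta_\ep\to\lambda\in(0,\infty]$.
\item[(A4)] (Finitely many classes) There are nonempty compact sets $K_1,\dots,K_N\subset\Om$ with two properties.

(i) For each open $O\supset\bigcup_iK_i$ there is $\ell\in C^2(\R^n)$ such that $b\ab\cdot D\ell\le-1$ on $\bOm\setminus O$ for all $\alpha,\beta$.

(ii) For each $i$, each open $O\supset K_i$ and all $x,y\in K_i$, the infimum of
\[
\int_0^T\sup_{\alpha,\beta}|\dot X-b\ab(X)|^2\,dt
\]
over $T\ge0$ and $X\in\Lip([0,T],O)$ with $X(0)=x$, $X(T)=y$ is zero.
\end{itemize}

Condition (ii) is trivial when $K_i$ is a point. Hence (A4) remains true if any point of $\Om$ is added to the list. It holds, for example, if $b\ab=-A\ab DU$, where the matrices $A\ab(x)$ are uniformly positive and $U\in C^2(\R^n)$ has finitely many critical points in $\bOm$, none on $\partial\Om$.

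It also holds, whatever the $a\ab$, if $b\ab=b$ satisfies condition (A) of \cite[Chap.~6]{FW}, which allows limit cycles and more complicated classes. In that case (ii) is proved in \cite[Chap.~6, \S1]{FW}. For (i), take a compact neighborhood $Z$ of $\bOm\setminus O$ which contains no forward orbit $X(\cdot\,;x)$ of $b$, and mollify the function
\[
x\mapsto\int_0^\infty\exp\Big(-\int_0^t1\wedge\dist(X(s;x),Z)\,ds\Big)dt.
\]

Two Hamiltonians, in general nonconvex, are attached to $L_\ep$. With $H\ab(x,p):=a\ab(x)p\cdot p-b\ab(x)\cdot p$, they are
\[
H^+:=\inf_\alpha\sup_\beta H\ab\qquad\text{and}\qquad H^-:=\sup_\alpha\inf_\beta H\ab .
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Assume (A1)--(A4). As $\ep\to0$, the functions $-\ep\log u^\ep$ converge locally uniformly in $\Om$. The limit $I$ is constant on each $K_i$, and it depends on the coefficients and on $\delta_\ep$ only through $H^+$, $H^-$ and $\lambda$.
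\end{thm}

A variational formula for $I$ is given in Theorem \ref{thm:chain} below. It becomes explicit when there is one class and only the maximizing player is present. In that case $H^+$ is convex in $p$, and we set
\[
\cL(x,v):=\sup_p\{-v\cdot p-H^+(x,p)\}.
\]
Let $Q\in C(\bOm)$ be the maximal sub-solution of $H^-(x,DQ)=0$ in $\Om$ which vanishes on $\partial\Om$. For $y\in\bOm$ define
\begin{equation}\label{eq:J}
J(y):=\inf_X\ \max_{0\le t\le T}\Big(\int_t^T\cL(X,\dot X)\,ds-Q(X(t))\wedge\lambda\Big),
\end{equation}
where $T\ge0$, $X\in\Lip([0,T],\bOm)$, $X(0)\in K_1$ and $X(T)=y$.

\begin{thm}\label{thm:bellman}
Assume (A1)--(A4) with $N=1$, and suppose that the coefficients do not depend on $\alpha$. Then
\[
I=\min_{\bOm}(k+J)\wedge\min_{\partial\Om}(h+J)\quad\text{on }K_1 .
\]
\end{thm}

For a linear operator the maximum in \eqref{eq:J} is attained at $t=0$. If also $\lambda=\infty$, then $J$ is the quasi-potential minus its minimum over $\partial\Om$, which is the classical answer. This fails for nonlinear operators. Let $\Om$ be the unit ball, $b(x)=-x$ and $\lambda=\infty$, and let $a^\beta$ range over the matrices between $\mathrm{Id}$ and $2\,\mathrm{Id}$. Then $Q(x)=(1-|x|^2)/2$, and the least action needed to move radially outward from $x$ to $y$ is $(|y|^2-|x|^2)/4$. The term $t=0$ would give $|y|^2/4-1/2$, whereas $J(y)=|y|^2/2-1/2$. The controller needs strong noise to reach $y$ and weak noise to stay in $\Om$, and cannot have both along the same route.

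The control of the exit from a neighborhood of one stable equilibrium was already considered by Wentzell and Freidlin \cite{VF72}, \cite[Chap.~10]{FW}. Fleming and Tsai \cite{FT} and Fleming and Souganidis \cite{FS} found the rate of the optimal probability of exit before a fixed time. Dupuis and McEneaney \cite{DM}, Bou\'e and Dupuis \cite{BD} and, with controlled diffusion, Criens and Fuchs \cite{CF} treated risk-sensitive exit criteria, which are also decided by times of order one. On exponentially long times, the linear problem was studied by pde methods in \cite{Pe,CCS,IS1}, and the last of these papers allows a gradient nonlinearity which vanishes with $\ep$. Diffusion coefficients depending on $u$ were treated by Freidlin and Koralov \cite{FK1,FK2} and Ishii and Souganidis \cite{IS2}. To our knowledge, the existence of the limit in Theorem \ref{thm:main} has remained open, even for the exit position with one player and one equilibrium. We do not address prefactors, or classes which meet $\partial\Om$.

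We now describe the proof and the organization of the paper. The logarithmic transformation \cite{Fl,EI} shows that limit points of $-\ep\log u^\ep$ solve a Hamilton--Jacobi equation, but this does not determine their values on the $K_i$. The value $c$ of $u^\ep$ near a class is fixed by a balance between the positive and the negative part of $u^\ep-c$. For a linear equation these two phases can be computed separately. Here they cannot, as the example shows.

We therefore compare different values of $\ep$. After some preliminaries in Section \ref{sec:H}, we take an arbitrary sequence of solutions, order their values near the classes, and record the exponents of the gaps between these values and of the two phases at each value (Section \ref{sec:chain}). From this record we build, for \emph{all} small $\ep$, sub-solutions which are differences of two exponentials (Section \ref{sec:barrier}). In doing so we reduce the lower gaps slightly more than the upper ones, which tilts every balance in favor of the positive phase. Section \ref{sec:proof} concludes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:bellman} is proved in Section \ref{sec:bellman}, and Section \ref{sec:par} treats exit before the deterministic time $\e^{\lambda/\ep}$. The Appendix reduces \eqref{eq:main} to the case of zero boundary values.

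Several tools are borrowed. The half-relaxed limits are those of Barles and Perthame \cite{BP}, and the scaling used to obtain strict inequalities is as in Ishii \cite{Is}. For a single phase, the construction of exponential barriers from strict sub- and super-solutions, by means of a Lyapunov function, a diffeomorphism near the boundary and regularization, follows Ishii and Souganidis \cite{IS1}. The modification of the gaps replaces the stability of Markov chains under multiplicative errors in the transition probabilities \cite[Chap.~6, \S3]{FW}.

\emph{Notation and terminology.} Solutions, sub-solutions and super-solutions are meant in the viscosity sense, and $D^\pm$ are the super- and subdifferentials. We use the standard facts in \cite{BC,CIL} freely. Under (A1) and (A2), problem \eqref{eq:main} and its parabolic version obey the comparison principle and have a unique continuous solution \cite{IL,CIL}. We write $\limsup^*$ and $\liminf_*$ for the half-relaxed limits, $r\wedge s=\min(r,s)$, $r_\pm=\max(\pm r,0)$, $\e^{-\infty}=0$ and $-\log0=\infty$. Always $\ep\in(0,1)$, and $C$ denotes constants independent of $\ep$.

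\section{The two Hamiltonians}\label{sec:H}

Let $g\in C^2$ and $v=\e^{-g/\ep}$. The linear operator with indices $\alpha,\beta$ maps $v$ to $\ep^{-1}v\,(H\ab(x,Dg)-\ep\tr[a\ab D^2g])$. Hence, for every smooth $w$,
\begin{gather}
L_\ep(\pm v)=\pm\frac v\ep\big(H^\pm(x,Dg)+O(\ep)\big),\label{eq:exp1}\\
L_\ep(w+v)-L_\ep w\ge\frac v\ep\big(\theta|Dg|^2-\Lambda|Dg|-C\ep\big),\label{eq:exp2}\\
|L_\ep(w\pm v)-L_\ep w|\le Cv/\ep,\label{eq:exp3}
\end{gather}
with constants that depend on bounds for $Dg$ and $D^2g$ but not on $w$. We put $L^+_\ep:=L_\ep$ and $L_\ep^-w:=-L_\ep(-w)$.

Since $H^\pm(x,p)\ge\theta|p|^2-\Lambda|p|$, locally bounded upper semicontinuous sub-solutions of $H^\pm=0$ are locally Lipschitz continuous with constant $\Lambda/\theta$. In the first lemma $\ep$ may be restricted to a sequence.

\begin{lem}\label{lem:limit}
Let $W^\ep$ be positive continuous super-solutions of
\[
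\delta_\ep W^\ep-L_\ep^\pm W^\ep=f_1^\ep-f_2^\ep
\]
in an open set $O$, where $f_1^\ep,f_2^\ep\ge0$. Suppose that, locally uniformly in $O$, $\ep\log W^\ep$ is bounded, $f_2^\ep/W^\ep\to0$, and $-\ep\log f^\ep_1\to k_1$, where $k_1$ is continuous or $k_1\equiv\infty$. Then $\chi:=\limsup^*(-\ep\log W^\ep)$ is a sub-solution of $H^\pm=0$ in $O$, and $\chi\le k_1$.
\end{lem}

\begin{proof}
Let $g\in C^2$ and let $\chi-g$ have a strict local maximum at $x$. Along a subsequence, $-\ep\log W^\ep-g$ has local maxima at points $x_\ep\to x$ with $-\ep\log W^\ep(x_\ep)\to\chi(x)$. A multiple of $\e^{-g/\ep}$ touches $W^\ep$ from below at $x_\ep$, so \eqref{eq:exp1} gives
\[
H^\pm(x_\ep,Dg(x_\ep))+\ep f_1^\ep(x_\ep)/W^\ep(x_\ep)\le C\ep .
\]
Thus $H^\pm(x,Dg(x))\le0$. Also $f_1^\ep/W^\ep\le C/\ep$ at $x_\ep$, so that $\chi(x)\le k_1(x)$. Since $\chi$ is a sub-solution, it is continuous. The points $x$ just considered are dense, and hence $\chi\le k_1$ in $O$.
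\end{proof}

The next two lemmas are the only places where the two parts of (A4) enter.

\begin{lem}\label{lem:osc}
Let $O_r^i:=\{x:\dist(x,K_i)<r\}$. For all $R,\sigma>0$ there is $r\in(0,R)$ such that, for each $i$, every locally Lipschitz sub-solution of $H^+=0$ or of $H^-=0$ in $O_R^i$ has oscillation at most $\sigma$ on $\overline{O^i_r}$.
\end{lem}

\begin{proof}
Let $\chi$ be such a sub-solution and $\Delta(x,v):=\sup_{\alpha,\beta}|v-b\ab(x)|$. Completing the square gives $H^\pm(x,p)\ge-v\cdot p-\Delta(x,v)^2/(4\theta)$. Hence $-v\cdot D\chi\le\Delta(\cdot,v)^2/(4\theta)$ a.e., for all $v$. Mollifying $\chi$ and integrating along a Lipschitz path $X$ in $O_R^i$, we get
\[
\chi(X(0))-\chi(X(T))\le\frac1{4\theta}\int_0^T\Delta(X,\dot X)^2\,dt .
\]
By (A4)(ii), $\chi$ is constant on $K_i$. Its oscillation on $\overline{O_r^i}$ is therefore at most $2r\Lambda/\theta$.
\end{proof}

\begin{lem}\label{lem:strict}
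Let $O$ and $\ell$ be as in (A4)(i) and let $\tau\in(1,2]$. For every sufficiently small $\kappa>0$ there is $\rho\in(0,1)$ with the following property. If $x\in\bOm\setminus O$, $y,p\in\R^n$, and $A$ is a matrix with $|x-y|+|A-\mathrm{Id}|\le\rho$, then
\begin{align*}
H^+(x,\tau Ap+\kappa D\ell(x))&\ge\tau H^+(y,p)+\kappa/2,\\
H^-(x,\tau^{-1}Ap-\kappa D\ell(x))&\le\tau^{-1}H^-(y,p)-\kappa/2 .
\end{align*}
For $x\in\bOm\cap O$ the first inequality holds with $-C\kappa$ in place of $\kappa/2$, where $C$ does not depend on $\kappa$.
\end{lem}

\begin{proof}
Expanding the quadratic function $H\ab(x,\cdot)$, we find, for $x\in\bOm\setminus O$,
\begin{align*}
H\ab(x,\tau p+\kappa D\ell)-\tau H\ab(x,p)&\ge\theta(\tau-1)|p|^2-C\kappa|p|+\kappa,\\
\tau^{-1}H\ab(x,p)-H\ab(x,\tau^{-1}p-\kappa D\ell)&\ge\tfrac\theta4(\tau-1)|p|^2-C\kappa(|p|+\kappa)+\kappa .
\end{align*}
For small $\kappa$ both right hand sides are at least $\theta(\tau-1)|p|^2/8+3\kappa/4$. Inserting $A$ and $y$ causes errors of size at most $C\rho(1+|p|^2)$, which are absorbed if $\rho$ is small. It remains to take infima and suprema in $\alpha,\beta$. For $x\in\bOm\cap O$ the last term of the first line is replaced by $-C\kappa$.
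\end{proof}

\section{Chains of two-phase problems}\label{sec:chain}

As shown in the Appendix, it suffices to prove Theorems \ref{thm:main} and \ref{thm:bellman} when
\begin{equation}\label{eq:reduced}
h\equiv\infty,\quad\text{and $k\in C^2(\R^n)$ is constant outside a compact set.}
\end{equation}
We assume this through Section \ref{sec:bellman} and write $f^\ep:=\e^{-k/\ep}$. We fix any $M>0$ such that $|k|\le M$ and $0\le u^\ep\le\e^{M/\ep}$; see \eqref{eq:apriori}.

Let $r>0$ be so small that $\overline{O_r^i}\subset\Om$ for $1\le i\le N$, and put $O^0_r:=\R^n\setminus\bOm$. A \emph{chain of radius $r$} consists of
\begin{itemize}
\item a renumbering of $K_1,\dots,K_N$;
\item numbers $\mu_1,\dots,\mu_N\in[-M,\infty]$, for which we write
\[
\mu_{ij}:=\min\{\mu_{i+1},\dots,\mu_j\}\qquad(0\le i<j\le N);
\]
\item for $1\le j\le N$, functions $V_j^+,V_j^-:\R^n\to[-M,\infty]$, respectively lower and upper semicontinuous.
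\end{itemize}
They are required to satisfy the following conditions for each $j$.
\begin{itemize}
\item[(C1)] At every point, $V_j^+=\infty$ or $V_j^-=\infty$. There is $y_j\in\overline{O_r^j}$ with $V_j^-(y_j)=\infty$.
\item[(C2)] If $V_j^+(x)<k(x)$ and $p\in D^-V_j^+(x)$, then $H^+(x,p)\ge0$.
\item[(C3)] For each $s\in\R$, in the open set $\{V_j^+\wedge k>s\}$ the function $s\wedge V_j^-$ is a sub-solution of $H^-=0$ and does not exceed $\lambda+\mu_{0j}$.
\item[(C4)] In $O_r^i$ we have $V_j^+\ge\mu_{ji}$ if $i>j$, \ $V_j^+=\infty$ if $0\le i\le j$, and $V_j^-\le\mu_{ij}$ if $0\le i<j$.
\end{itemize}
The \emph{value} of the chain at the class which received the number $j$ is $\mu_{0j}$. For a class $K$, let $\Gamma_r(K)$ be the infimum of the values at $K$ of all chains of radius $r$. The parameter $\ep$ does not appear in this definition.

Set $I_*:=\liminf_*(-\ep\log u^\ep)$ and $I^*:=\limsup^*(-\ep\log u^\ep)$.

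\begin{thm}\label{thm:chain}
For every class $K$ the limit $\lim_{r\to0}\Gamma_r(K)$ exists, and both $I_*$ and $I^*$ are equal to it on $K$.
\end{thm}

We prove one inequality here and the other in Section \ref{sec:proof}.

\begin{prop}\label{prop:extract}
For every class $K$, every $x_0\in K$ and all small $r$, we have $\Gamma_r(K)\le I_*(x_0)$.
\end{prop}

\begin{proof}
Extend $u^\ep$ by zero outside $\Om$. A test function which touches the extension from above at a point outside $\Om$ has a local minimum there. Hence the extension is a sub-solution of $\delta_\ep u-L_\ep u=f^\ep$ in $\R^n$.

Choose a sequence $\ep\to0$ and points $x_\ep\to x_0$ with $-\ep\log u^\ep(x_\ep)\to I_*(x_0)$. Let $c^\ep_i$ be the maximum of $u^\ep$ on $\overline{O_r^i}$, attained at $y_i^\ep$, and let $c_0^\ep:=0$. After passing to a subsequence and renumbering,
\[
c_0^\ep\le c_1^\ep\le\dots\le c_N^\ep,\qquad-\ep\log(c_i^\ep-c_{i-1}^\ep)\to\mu_i,\qquad y_i^\ep\to y_i .
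\]
Then $-\ep\log(c_j^\ep-c_i^\ep)\to\mu_{ij}$ for $i<j$. In particular $\mu_{0j}\le I_*(x_0)$ if $K=K_j$. Along this subsequence define
\[
V_j^+:={\liminf}_*\big(-\ep\log(u^\ep-c_j^\ep)_+\big),\qquad V_j^-:={\limsup}^*\big(-\ep\log(u^\ep-c_j^\ep)_-\big).
\]
We have $V_j^-=\infty$ at every limit point of points where $u^\ep\ge c_j^\ep$, which gives (C1). Condition (C4) follows from $u^\ep\le c_i^\ep$ in $O_r^i$.

For (C2), suppose that $V_j^+(x)<k(x)$ and that $V_j^+-g$ has a strict local minimum at $x$, with $g\in C^2$. Along a subsequence, positive multiples of $\e^{-g/\ep}$ touch $u^\ep-c_j^\ep$ from above at points $z_\ep\to x$, at which $-\ep\log(u^\ep-c_j^\ep)\to V_j^+(x)$. Since $-L_\ep u^\ep\le f^\ep$, \eqref{eq:exp1} yields
\[
-H^+(z_\ep,Dg(z_\ep))\le C\ep+\frac{\ep f^\ep(z_\ep)}{u^\ep(z_\ep)-c_j^\ep}\to0 .
\]

For (C3), let $W^\ep:=\e^{-s/\ep}+c_j^\ep-u^\ep$. It is a super-solution of
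\[
\delta_\ep W-L_\ep^-W=\delta_\ep c_j^\ep-f^\ep .
\]
On compact subsets of $\{V_j^+\wedge k>s\}$, both $(u^\ep-c_j^\ep)_+$ and $f^\ep$ are $o(\e^{-s/\ep})$. There the ratio of $W^\ep$ to $\e^{-s/\ep}+(u^\ep-c_j^\ep)_-$ tends to $1$, and so $\limsup^*(-\ep\log W^\ep)=s\wedge V_j^-$. Now Lemma \ref{lem:limit} gives (C3).
\end{proof}

\section{The barriers}\label{sec:barrier}

Fix $\zeta\in(0,1)$, put $\sigma:=\zeta/(10N)$, and take an even integer $q_0>8M/\sigma$. Choose $R_0>0$ with $\overline{O^i_{R_0}}\subset\Om$ for $1\le i\le N$. Then choose $R_0>R_1>\dots>R_{q_0}$ so that the conclusion of Lemma \ref{lem:osc} holds with $(R_q,R_{q+1},\sigma/2)$ in place of $(R,r,\sigma)$.

In this section and the next we consider an arbitrary chain of radius $r\le R_{q_0}$. Define
\[
\omega_i:=\zeta+10\sigma(N+1-i),\qquad\hat c_j:=\sum_{i=1}^j\e^{-(\mu_i+\omega_i)/\ep},\qquad\hat c_0:=0 .
\]
The $\omega_i$ decrease in steps of $10\sigma$ and lie in $[\zeta+10\sigma,2\zeta]$. Hence
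\begin{equation}\label{eq:gaps}
\begin{cases}
\hat c_i-\hat c_j\ge\e^{-(\mu_{ji}+\omega_j-10\sigma)/\ep}&\text{if }i>j,\\[2pt]
\hat c_j-\hat c_i\le N\e^{-(\mu_{ij}+\omega_j)/\ep}&\text{if }0\le i<j .
\end{cases}
\end{equation}
We also set
\[
E:=\e^{-(k+\zeta/4)/\ep},\qquad S_0:=\partial\Om,\qquad S_i:=\overline{O^i_{r/2}}\quad(1\le i\le N).
\]
Our aim is to show that $u^\ep+E\ge\hat c_j$ on $S_j$.

Fix $j\ge1$. We first replace $V_j^\pm$ by continuous functions.

\begin{lem}\label{lem:reg}
Let $P$ be larger than the Lipschitz constant of $k$, and set
\[
\Psi(x):=\min_{y\in\R^n}\{V_j^+(y)\wedge k(y)+P|x-y|\},\qquad\Phi:=\Psi\wedge V_j^- .
\]
\begin{enumerate}
\item[(i)] $\Phi$ and $\Psi$ are continuous, $-M\le\Phi\le\Psi\le k$, \ $\Phi\le\lambda+\mu_{0j}$, and $\Phi(y_j)=\Psi(y_j)$.
\item[(ii)] For every $s$, the function $s\wedge\Phi$ is a sub-solution of $H^-=0$ in $\{\Psi>s\}$.
\item[(iii)] If $\Psi(x)<k(x)$ and $p\in D^-\Psi(x)$, then either $|p|=P$, or else $\Phi(x)=\Psi(x)$ and $H^+(x,p)\ge0$.
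\item[(iv)] Let the ball of radius $3M/P$ about $x$ lie in $O_r^i$. Then $\Psi(x)\ge k(x)\wedge\mu_{ji}$ if $i>j$, \ $\Psi(x)=k(x)$ if $i\le j$, and $\Phi(x)\le\mu_{ij}$ if $i<j$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\Psi$ is Lipschitz continuous and $-M\le\Psi\le V_j^+\wedge k$. In $\{\Psi>s\}$ we have $s\wedge\Phi=s\wedge V_j^-$, so (ii) follows from (C3). In particular $s\wedge\Phi$ is continuous in this set, where also $0\le\Phi-s\wedge\Phi\le\Psi-s$. Letting $s$ increase to $\Psi(x)$, we see that $\Phi$ is continuous at $x$ and, by (C3), that $\Phi(x)\le\lambda+\mu_{0j}$. The last claim of (i) comes from (C1).

Let $y$ be a minimizer for $\Psi(x)$. In (iii), if $y\ne x$, then $p=P(x-y)/|x-y|$. If $y=x$, then $\Psi(x)=V_j^+(x)<k(x)$. In this case $p\in D^-V_j^+(x)$, so $H^+(x,p)\ge0$ by (C2), and $V_j^-(x)=\infty$ by (C1). Finally, (iv) follows from (C4), because $|x-y|\le2M/P$ and $k(y)+P|x-y|\ge k(x)$.
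\end{proof}

The next proposition is the central step. In the region where the positive phase dominates, it absorbs the errors made by the negative one. Elsewhere the positive phase is either negligible compared with the source, or so steep that it is a sub-solution for every choice of the controls.

\begin{prop}\label{prop:barrier}
There are $P$ as in Lemma \ref{lem:reg} and $\psi,\varphi\in C(\bOm)$, independent of $\ep$, such that
\begin{equation}\label{eq:close}
|\psi-\Psi-\omega_j+8\sigma|\le\tfrac32\sigma,\qquad|\varphi-\Phi-\omega_j+2\sigma|\le\tfrac32\sigma\qquad\text{on }\overline{O^j_{R_0}},
\end{equation}
and such that, for small $\ep$, the functions $v^+:=\e^{-\psi/\ep}$, $v^-:=\e^{-\varphi/\ep}$ and $v:=v^+-v^-$ have the following properties.
\begin{enumerate}
\item[(i)] $\delta_\ep\hat c_j=o(v^-)$ uniformly on $\bOm$.
\item[(ii)] $v\le\hat c_i-\hat c_j+E$ on $S_i$ for $0\le i\le N$.
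\item[(iii)] At every $x\in\Om\setminus\bigcup_iS_i$, some $\tilde v\in C^2$ touches $v$ from below and satisfies $\delta_\ep(\tilde v+\hat c_j)-L_\ep\tilde v<f^\ep/2$ at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
We choose the parameters in order. Take $\ell$ from (A4)(i) for $O=\bigcup_{i\ge1}O^i_{r/2}$. Choose $\tau\in(1,2]$, and then $\kappa\in(0,1)$ and $\rho$ as in Lemma \ref{lem:strict}, so that
\[
(\tau-1)M+\kappa|\ell|\le\sigma\quad\text{and}\quad\kappa|D\ell|\le1\quad\text{on }\bOm .
\]
Let $\nu$ be a smooth vector field with compact support which points strictly outward on $\partial\Om$ and vanishes on $\overline{O^i_{R_0}}$ for $1\le i\le N$. Put $\Theta(x):=x+t\nu(x)$, with $t>0$ so small that
\[
\Theta(\partial\Om)\subset\R^n\setminus\bOm,\qquad|\Theta(x)-x|+|D\Theta-\mathrm{Id}|\le\rho/2,\qquad|k\circ\Theta-k|\le\zeta/2 .
\]
Next take $P$ so large that Lemma \ref{lem:reg}(iv) applies at all points of $\Theta(S_i)$, $0\le i\le N$, and that
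\begin{equation}\label{eq:steep}
\theta|\xi|^2-\Lambda|\xi|\ge1\quad\text{whenever }|\xi|\ge P/2-1 .
\end{equation}
For $\eta>0$ define
\begin{align*}
\psi(x)&:=\tau\min_y\Big\{\Psi(y)+\frac{|\Theta(x)-y|^2}{2\eta}\Big\}+\kappa\ell(x)+\omega_j-8\sigma,\\
\varphi(x)&:=\frac1\tau\max_y\Big\{\Phi(y)-\frac{|\Theta(x)-y|^2}{2\eta}\Big\}-\kappa\ell(x)+\omega_j-2\sigma .
\end{align*}
The functions $\Phi,\Psi,k$ are bounded and continuous. We may therefore fix $\eta$ so small that, for all $x\in\bOm$ and $z:=\Theta(x)$, the following hold:
\begin{itemize}
\item every optimal $y$ in either formula satisfies $|y-z|\le\rho/2$;
\item each of $\Phi,\Psi,k$ changes by at most $\sigma/4$ between $z$ and such a $y$.
\end{itemize}
The minimum and the maximum above are then within $\sigma/4$ of $\Psi(z)$ and $\Phi(z)$. Thus
\begin{equation}\label{eq:close2}
|\psi(x)-\Psi(z)-\omega_j+8\sigma|\le\tfrac32\sigma,\qquad|\varphi(x)-\Phi(z)-\omega_j+2\sigma|\le\tfrac32\sigma .
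\end{equation}
This contains \eqref{eq:close}. It also gives $\varphi\le\lambda+\mu_{0j}+\omega_j-\sigma/2$. Since $\varphi$ is bounded, (i) follows from \eqref{eq:gaps} with $i=0$, also when $\lambda+\mu_{0j}=\infty$.

For (ii), let $x\in S_i$ and use \eqref{eq:gaps}, \eqref{eq:close2} and Lemma \ref{lem:reg}(iv). If $\Psi(z)=k(z)$, then $\psi(x)\ge k(x)+\zeta/2$ and $v^+\le E$. Otherwise $i>j$ and $\psi(x)\ge\mu_{ji}+\omega_j-10\sigma$, so $v^+\le\hat c_i-\hat c_j$. If $i<j$, we have in addition $\varphi(x)\le\mu_{ij}+\omega_j-\sigma/2$, so $v^-\ge\hat c_j-\hat c_i$ for small $\ep$. This proves (ii).

For (iii), fix $x\in\Om\setminus\bigcup_iS_i$, and let $y$ and $y'$ be optimal for $\psi(x)$ and $\varphi(x)$. Freezing these points in the two formulas, we obtain $C^2$ functions $\tilde\psi\ge\psi$ and $\tilde\varphi\le\varphi$, with equality at $x$. Their $C^2(\bOm)$ norms are bounded independently of $x$. The function $\tilde v:=\e^{-\tilde\psi/\ep}-\e^{-\tilde\varphi/\ep}$ touches $v$ from below at $x$. With $A:=D\Theta(x)^{\mathsf T}$ we have
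\begin{align*}
D\tilde\psi(x)&=\tau Ap+\kappa D\ell(x),&p&:=(z-y)/\eta\in D^-\Psi(y),\\
D\tilde\varphi(x)&=\tau^{-1}Ap'-\kappa D\ell(x),&p'&:=(y'-z)/\eta\in D^+\Phi(y').
\end{align*}
By Lemma \ref{lem:reg}(iii), one of three alternatives holds.
\begin{itemize}
\item[(a)] $\Psi(y)=k(y)$. Then $\psi(x)\ge k(x)+\zeta/4$, and so $v^+(x)/\ep=o(f^\ep(x))$.
\item[(b)] $|p|=P$. Then \eqref{eq:steep} applies to $\xi=D\tilde\psi(x)$.
\item[(c)] $\Phi(y)=\Psi(y)$ and $H^+(y,p)\ge0$. Then $H^+(x,D\tilde\psi(x))\ge\kappa/2$ by Lemma \ref{lem:strict}.
\end{itemize}
Let $\mathcal R$ be the value of $\delta_\ep(\tilde v+\hat c_j)-L_\ep\tilde v$ at $x$. All the estimates below are uniform in $x$.

Suppose first that $\Psi(z)-\Phi(z)\le\sigma$. By \eqref{eq:close2}, $v^-\le\e^{-2\sigma/\ep}v^+$ at $x$. Hence \eqref{eq:exp1}, \eqref{eq:exp3} and (i) give
\[
\mathcal R\le-\frac{v^+}\ep\big(H^+(x,D\tilde\psi)-o(1)\big).
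\]
The right hand side is $o(f^\ep)$ in case (a), and negative in cases (b) and (c).

Suppose next that $\Psi(z)-\Phi(z)>\sigma$. Then $\Phi<\Psi$ at both $y$ and $y'$, which excludes (c). Lemma \ref{lem:reg}(ii), with $\Phi(y')<s<\Psi(y')$, gives $H^-(y',p')\le0$. Thus $H^-(x,D\tilde\varphi(x))\le-\kappa/2$ by Lemma \ref{lem:strict}. Now \eqref{eq:exp1}, \eqref{eq:exp2} and (i) give
\[
\mathcal R\le-\frac{v^-}\ep\Big(\frac\kappa2-o(1)\Big)-\frac{v^+}\ep\big(\theta|D\tilde\psi|^2-\Lambda|D\tilde\psi|-o(1)\big).
\]
The first term is negative. The second is $o(f^\ep)$ in case (a) and negative in case (b). In all cases $\mathcal R<f^\ep/2$ for small $\ep$.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

We keep the notation of Section \ref{sec:barrier}.

\begin{prop}\label{prop:lower}
For every chain of radius $r\le R_{q_0}$ and every $j$, we have $I^*\le\mu_{0j}+2\zeta$ on $K_j$.
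\end{prop}

We first deduce the theorems from this proposition.

\begin{proof}[Proof of Theorems \ref{thm:chain} and \ref{thm:main}]
Let $K$ be a class and $x\in K$. By Propositions \ref{prop:extract} and \ref{prop:lower}, for all small $r$,
\[
I^*(x)-2\zeta\le\Gamma_r(K)\le I_*(x)\le I^*(x).
\]
Since $\zeta$ is arbitrary, Theorem \ref{thm:chain} follows. Any point of $\Om$ can be added to the list of classes, so $I_*=I^*$ in $\Om$. This function is finite, because $I_*\ge-M$ and $I^*\le k$ by \eqref{eq:Ik} below. Hence the convergence is locally uniform. The other claims of Theorem \ref{thm:main} follow from Theorem \ref{thm:chain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Since $E/\ep=o(f^\ep)$, it follows from \eqref{eq:exp3} that $u^\ep+E$ and $u^\ep+2E$ are super-solutions of $\delta_\ep w-L_\ep w=f^\ep/2$ for small $\ep$. Lemma \ref{lem:limit} gives $\limsup^*(-\ep\log(u^\ep+E))\le k$. Therefore
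\begin{equation}\label{eq:Ik}
E=o(u^\ep)\ \text{ locally uniformly in }\Om,\qquad\text{and}\qquad I^*\le k .
\end{equation}
As $\hat c_j\ge\e^{-(\mu_{0j}+2\zeta)/\ep}$, it is enough to show that
\[
m_\ep:=\max_{1\le i\le N}\ \max_{S_i}\,(\hat c_i-u^\ep-E)_+
\]
vanishes for small $\ep$. This will follow once we prove that, for each $j$ and small $\ep$,
\begin{equation}\label{eq:goal}
u^\ep+E+m_\ep-\hat c_j>0\quad\text{on }S_j .
\end{equation}
Indeed, if $m_\ep>0$, the left hand side vanishes at some point of some $S_j$.

Fix $j$ and take $\Phi,\Psi,\varphi,\psi,v$ from Proposition \ref{prop:barrier}. The function $W:=u^\ep+2E+m_\ep-\hat c_j$ is a super-solution of
\begin{equation}\label{eq:W}
\delta_\ep W-L_\ep W=f^\ep/2-\delta_\ep\hat c_j\quad\text{in }\Om .
\end{equation}
It satisfies $W\ge\hat c_i-\hat c_j+E\ge v$ on $S_i$ for $0\le i\le N$. If $W-v$ had a negative minimum on $\bOm$, it would be attained at some $x\in\Om\setminus\bigcup_iS_i$. Testing \eqref{eq:W} with the function $\tilde v$ of Proposition \ref{prop:barrier}(iii) would give $\delta_\ep(W-v)(x)>0$, which is impossible. Hence
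\begin{equation}\label{eq:Wv}
W\ge v\quad\text{on }\bOm .
\end{equation}

Next we find a neighborhood of $K_j$ on which the maximum of $v^+$ is much larger than that of $v^-$. Let $Z_q:=\overline{O^j_{R_q}}$ and $\Phi_q:=\min_{Z_q}\Phi$. The numbers $\Phi_q$ are nondecreasing in $q$ and lie in $[-M,M]$. By the choice of $q_0$ there is $q\le q_0-2$ with $\Phi_{q+2}\le\Phi_q+\sigma/2$.

If $s<\min_{Z_{q+1}}\Psi$, then $s\wedge\Phi$ is a sub-solution of $H^-=0$ in $O^j_{R_{q+1}}$. It equals $s$ at $y_j\in Z_{q+2}$, because $\Phi(y_j)=\Psi(y_j)$. Lemma \ref{lem:osc} therefore gives $\Phi_{q+2}\ge s-\sigma/2$. It follows that $\min_{Z_{q+1}}\Psi\le\Phi_q+\sigma$, and then, by \eqref{eq:close},
\begin{equation}\label{eq:win}
\min_{Z_{q+1}}\psi\le\gamma-2\sigma,\qquad\text{where }\gamma:=\min_{Z_q}\varphi .
\end{equation}

By \eqref{eq:Wv}, the function $\widetilde W:=W+2\e^{-\gamma/\ep}$ satisfies $\widetilde W\ge\e^{-\gamma/\ep}+v^+$ on $Z_q$. It is a super-solution of \eqref{eq:W}, it is at most $\e^{C/\ep}$, and $\delta_\ep\hat c_j=o(\widetilde W)$ on $Z_q$ by Proposition \ref{prop:barrier}(i). By Lemma \ref{lem:limit}, $\chi:=\limsup^*(-\ep\log\widetilde W)$ is a sub-solution of $H^+=0$ in $O^j_{R_q}$, and $\chi\le k$. Also $\chi\le\psi$, so \eqref{eq:win} and Lemma \ref{lem:osc} yield
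\[
\chi\le k\wedge(\gamma-\tfrac32\sigma)\quad\text{on }Z_{q+1}\supset S_j .
\]
Consequently $\widetilde W>E+2\e^{-\gamma/\ep}$ on $S_j$ for small $\ep$. This is \eqref{eq:goal}.
\end{proof}

\section{The Bellman equation with one class}\label{sec:bellman}

Here $N=1$, $H^+=\sup_\beta H^\beta$ and $H^-=\inf_\beta H^\beta$. The Lagrangian is nonnegative and satisfies
\[
H^+(x,p)=\sup_v\{-v\cdot p-\cL(x,v)\},\qquad C^{-1}|v|^2-C\le\cL(x,v)\le C(1+|v|^2).
\]
It is locally Lipschitz continuous, with $|D_x\cL|\le C(1+|v|^2)$ and $|D_v\cL|\le C(1+|v|)$. The function $Q$ is nonnegative and Lipschitz continuous, and we extend it by zero to $\R^n$. Appending short paths shows that $J$ is continuous on $\bOm$.

We write $O_r$, $\mu$, $V^\pm$ for $O^1_r$, $\mu_1$, $V_1^\pm$, and take $M\ge\max|k|+\max Q$. In view of Theorem \ref{thm:chain}, Theorem \ref{thm:bellman} is a consequence of the next two lemmas.

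\begin{lem}
For all small $r$, we have $\Gamma_r(K_1)\le\min_{\bOm}(k+J)$.
\end{lem}

\begin{proof}
Let $X\in\Lip([0,T],\bOm)$ start in $K_1$, and set
\[
G(t):=k(X(T))+\int_t^T\cL(X,\dot X)\,ds,\qquad\mu:=\max_t\big(G(t)-Q(X(t))\wedge\lambda\big).
\]
We construct a chain of value $\mu$. Let $t_0$ be the last time at which $X\in\overline{O_r}$, and let $\Sigma:=X([t_0,T])$. Put
\[
V^+(x):=\min\{G(t):t\ge t_0,\ X(t)=x\}\quad\text{for }x\in\Sigma\setminus O_r,
\]
and $V^+:=\infty$ elsewhere. Put $V^-:=\infty$ on $\Sigma$ and $V^-:=\mu+Q\wedge\lambda$ elsewhere. Then (C1), with $y_1=X(t_0)$, and (C4) hold.

Suppose that $V^+(x)=G(t)<k(x)$, where $x=X(t)$, and let $p\in D^-V^+(x)$. Then $t<T$, and $V^+(X(t'))\le G(t')$ for $t'>t$. Hence
\[
\int_t^{t'}\big(p\cdot\dot X+\cL(X,\dot X)\big)\,ds\le o(t'-t).
\]
The integrand is at least $-H^+(X,p)$, and (C2) follows.

The set $\Sigma$ can meet $O_r$ only if $t_0=T$, and $G(T)=k(X(T))$. Thus $V^+\wedge k\le\mu+Q\wedge\lambda$ on all of $\Sigma$. Therefore $s\wedge V^-=s\wedge(\mu+Q\wedge\lambda)$ in $\{V^+\wedge k>s\}$. The extended $Q$ is a sub-solution of $H^-=0$ in $\R^n$, since it has a minimum at each point outside $\Om$. As $H^-(x,tp)\le tH^-(x,p)$ for $t\in[0,1]$, so is $\vartheta(Q)$ for every smooth $\vartheta$ with $0<\vartheta'\le1$. By stability, truncations of $Q$ are sub-solutions. This proves (C3).
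\end{proof}

\begin{lem}
For all small $r$, we have $\min_{\bOm}(k+J)\le\Gamma_r(K_1)+Cr$, with $C$ independent of $r$.
\end{lem}

\begin{proof}
Take a chain of radius $r$ with $\mu<\infty$, and fix $\zeta\in(0,1)$. Let $Q_\eta$ be the maximal sub-solution of $H^-=\eta$ in $\Om$ which vanishes on $\partial\Om$. By Perron's method it is a solution. By stability it decreases uniformly to $Q$ as $\eta\to0$; the same approximation is used in \cite{IS1}. Fix $\eta>0$ with $Q_\eta\le Q+\zeta$, and define
\[
\chi:=\mu+\zeta+Q_\eta\wedge\lambda,\qquad Z:=\{x\in\bOm:V^-(x)\ge\chi(x)\}.
\]
The set $Z$ is closed. By (C1) and (C4) it contains $y_1$ and $\{V^+<\infty\}$. Let $\pi:=k\wedge V^+\wedge\chi$ on $Z$ and $\pi:=k$ elsewhere. Then $\pi$ is bounded and lower semicontinuous, $\pi\le k\wedge V^+$, and $\{\pi<k\}\subset Z$.

\emph{Step 1.} We claim that, if $\pi(x)<k(x)$ and $p\in D^-\pi(x)$, then $H^+(x,p)\ge0$, and that $H^+(x,p)\ge\eta$ if $x\in O_r$.

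If $\pi(x)=V^+(x)$, then $x\notin O_r$ and the claim is (C2). Otherwise there is $s$ with $\pi(x)=\chi(x)<s<V^+(x)\wedge k(x)$. Near $x$, the function $w:=s\wedge V^-$ is a Lipschitz sub-solution of $H^-=0$, and $w(x)\ge\chi(x)$. Since $w\le\lambda+\mu$, we get $Q_\eta(x)<\lambda$. Since $w\le\mu$ outside $\bOm$, we get $x\in\Om$. So, near $x$, the function $\chi$ solves $H^-=\eta$ and $Z=\{w\ge\chi\}$.

Choose $g\in C^1$ with $Dg(x)=p$ such that $\chi-g$ has a strict local minimum at $x$ relative to $Z$. Minimize
\[
\chi(y)-g(y)+\frac1m\e^{m(\chi(y)-w(z))}+\frac m2|y-z|^2
\]
over $y,z$ in a small closed ball about $x$. As $m\to\infty$, the minimum points $(y,z)$ tend to $(x,x)$. Put $t:=\e^{m(\chi(y)-w(z))}>0$. Varying $y$ and $z$ separately, we find $p_1\in D^-\chi(y)$ and $p_2\in D^+w(z)$ such that
\[
Dg(y)=(1+t)p_1-tp_2 .
\]
The vectors $p_2$ are bounded, so $H^-(y,p_2)<\eta\le H^-(y,p_1)$ for large $m$. Choose $\beta$ with $H^\beta(y,p_2)\le\eta$. Since $H^\beta$ is convex in $p$,
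\[
H^+(y,Dg(y))\ge(1+t)H^\beta(y,p_1)-tH^\beta(y,p_2)\ge\eta .
\]
Letting $m\to\infty$ proves the claim.

Now apply Lemma \ref{lem:strict} with $O=O_r$. For suitable $\tau$ and $\kappa$, the function $\hat\pi:=\tau\pi+\kappa\ell$ satisfies $|\hat\pi-\pi|\le\zeta$ near $\bOm$, and
\begin{equation}\label{eq:pi}
H^+(x,p)\ge\kappa/2\quad\text{whenever }\pi(x)<k(x)\text{ and }p\in D^-\hat\pi(x).
\end{equation}

\emph{Step 2.} We construct a path along which $\hat\pi$ decreases. Let $\rho>0$ be small, let $\pi(x)<k(x)$, and let $B$ be the closed ball of radius $\rho$ about $x$. For $x'\in B$, let $d(x')$ be the infimum of $\int(\cL+\kappa/4)\,dt$ over Lipschitz paths in $B$ from $x$ to $x'$. Then $d(x)=0$, $d$ is Lipschitz continuous, and $H^+(\cdot,-Dd)\le\kappa/4$ a.e. By dilation, mollification and convexity, $d$ is a uniform limit on $B$ of smooth functions $\tilde d$ with $H^+(\cdot,-D\tilde d)<\kappa/2$.

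By \eqref{eq:pi}, a minimum point $x'$ of $\hat\pi+\tilde d$ on $B$ satisfies $x'\in\partial B$ or $\pi(x')=k(x')$. Hence, for every $\iota\in(0,\zeta)$, there is a path in $B$ from $x$ to such a point $x'$ with
\[
\hat\pi(x')+\int(\cL+\kappa/4)\,dt\le\hat\pi(x)+\iota .
\]
If $x'\in\partial B$, the coercivity of $\cL$ bounds the duration of this path from below by some $T_0>0$ independent of $x$ and $\iota$. Taking $\iota\le\kappa T_0/8$, we then have
\[
\hat\pi(x')+\int(\cL+\kappa/8)\,dt\le\hat\pi(x).
\]

Start at $y_1$ and repeat this step as long as $\pi<k$. Since $\hat\pi$ is bounded near $\bOm$, the procedure stops. It produces a path $X$ on $[0,T]$ with $X(0)=y_1$ and $\pi(X(T))=k(X(T))$, for which $\int_0^T(1+|\dot X|^2)\,dt$ is bounded independently of $\rho$. Given $t$, let $x$ be the initial point of a step containing $t$, or $x=y_1$ if $T=0$. Then $x\in Z$, $|X(t)-x|\le\rho$, and
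\[
k(X(T))+\int_t^T\cL(X,\dot X)\,ds\le\pi(x)+3\zeta\le\mu+Q(x)\wedge\lambda+5\zeta .
\]

Let $\nu$ be a smooth, compactly supported vector field pointing strictly outward on $\partial\Om$. For a suitable $C$ and small $\rho$, the map $y\mapsto y-C\rho\,\nu(y)$ moves $X$ into $\bOm$. It changes the left hand side above by $O(\rho)$, uniformly in $t$. Finally we join $K_1$ to the initial point by a segment of length at most $r+O(\rho)$, run at unit speed. This gives $\min(k+J)\le\mu+5\zeta+Cr+O(\rho)$. We let $\rho\to0$ and then $\zeta\to0$.
\end{proof}

\section{A parabolic equation}\label{sec:par}

The freedom in the choice of $\delta_\ep$ allows us to replace the random horizon by a deterministic one.

\begin{cor}
Assume (A1), (A2) and (A4). Let $h\in C(\partial\Om)$ and $\lambda\in(0,\infty)$, and let $w^\ep$ solve
\[
\begin{cases}
w^\ep_t=L_\ep w^\ep&\text{in }\Om\times(0,\infty),\\
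w^\ep=(t\wedge1)\,\e^{-h/\ep}&\text{on }\partial\Om\times(0,\infty),\\
w^\ep=0&\text{on }\bOm\times\{0\}.
\end{cases}
\]
Then $-\ep\log w^\ep(\cdot,\e^{\lambda/\ep})$ converges, locally uniformly in $\Om$, to the function $I$ of Theorem \ref{thm:main} with $k\equiv\infty$.
\end{cor}

\begin{proof}
Let $T:=\e^{\lambda/\ep}$. If $u^\ep$ solves \eqref{eq:main} with $\delta_\ep=1/T$, then $\e^{\delta_\ep t}u^\ep$ is a super-solution of the parabolic problem. Hence $w^\ep(\cdot,T)\le\e\,u^\ep$.

Now let $u^\ep$ solve \eqref{eq:main} with $\delta_\ep=1/(\ep^2T)$, and put $A:=\max\e^{-h/\ep}\ge u^\ep$. The function $u^\ep-A\e^{-\delta_\ep(t-1)}$ is a sub-solution of $w_t=L_\ep w$ wherever it is positive, and it is nonpositive for $t\le1$. Its positive part is therefore below $w^\ep$, so
\[
w^\ep(\cdot,T)\ge u^\ep-A\e^{-(1-1/T)/\ep^2}.
\]
The last term is negligible on the exponential scale. By Theorem \ref{thm:main}, both choices of $\delta_\ep$ give the same limit $I$.
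\end{proof}

\section{Appendix: The reduction to zero boundary values}

We show that Theorems \ref{thm:main} and \ref{thm:bellman} follow from the case \eqref{eq:reduced}. Write $u^\ep[k,h]$ for the solution of \eqref{eq:main}.

Let $\Om\subset\{|x|<R\}$, choose $P>0$ with $\theta P^2-\Lambda P\ge1$, and put $v:=\e^{-P(x_1+R)/\ep}$. Each of the linear operators maps $v$ to a function which is at least $v/\ep$. Thus positive multiples of $v$ are sub-solutions of $\delta_\ep w-L_\ep w=0$. Also, adding $A(1-v)$ to a solution, with $A>0$, increases its right hand side by at least $A\e^{-2PR/\ep}$. By comparison,
\begin{equation}\label{eq:apriori}
0\le u^\ep[k,h]-u^\ep[\infty,h]\le\e^{(2PR-\min k)/\ep},\qquad u^\ep[\infty,h]\ge\e^{-(2PR+\max h)/\ep}.
\end{equation}
So $k\equiv\infty$ may be replaced by any sufficiently large constant.

By homogeneity and comparison, changing $k$ and $h$ by at most $\zeta$ changes $-\ep\log u^\ep$ by at most $\zeta$. This settles the case $h\equiv\infty$ for all continuous $k$, and \eqref{eq:Ik} gives $I\le k$ in that case. It also allows us to assume, in the remaining case, that $k,h\in C^2(\R^n)$.

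Let $d\in C^2(\bOm)$ be positive in $\Om$, with $d=0$ and $Dd\ne0$ on $\partial\Om$, and put $g:=h+Pd$. If $P$ is large, then at each point of $\bOm$ either $\theta|Dg|^2-\Lambda|Dg|\ge1$ or $g\ge k+1$. The function $w:=u^\ep[k,h]-\e^{-g/\ep}$ vanishes on $\partial\Om$. We use \eqref{eq:exp2} at points of the first kind and \eqref{eq:exp3} everywhere. For small $\ep$ they give, in the viscosity sense,
\[
\tfrac12\,\e^{-(k\wedge g)/\ep}\le\delta_\ep w-L_\ep w\le\frac C\ep\,\e^{-(k\wedge g)/\ep}.
\]
Therefore
\[
\tfrac12\,u^\ep[k\wedge g,\infty]\le u^\ep[k,h]\le\e^{-g/\ep}+\frac C\ep\,u^\ep[k\wedge g,\infty].
\]
The limit of $-\ep\log u^\ep[k\wedge g,\infty]$ exists and is at most $g$. Hence $-\ep\log u^\ep[k,h]$ has the same limit, which proves Theorem \ref{thm:main} in general.

In the setting of Theorem \ref{thm:bellman}, the value of this limit on $K_1$ is $\min_{\bOm}\big(k\wedge(h+Pd)+J\big)$ for every large $P$. Since $J$ is continuous, letting $P\to\infty$ gives the stated formula.

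\end{document}
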